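\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{coro}[defn]{Corollary}
\newtheorem{rk}[defn]{Remark}

\def\vol{\mathop{\rm Vol}\nolimits}
\def\inj{\mathop{\rm inj}\nolimits}
\def\conv{\mathop{\rm conv}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Id{\mathop{\rm Id}\nolimits}

\begin{document}
\title{Sharp curvature-free upper bounds for the first eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp upper bound for the first eigenvalue of a closed Riemannian manifold $(M^n,g)$, $n\geq 2$, in terms of its volume and injectivity radius, with no assumption on the curvature. It gives the best constant in Croke's inequality of 1980 in every dimension, and only round spheres are extremal. For a single ball, we show that the hemisphere is not extremal.
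\end{abstract}

\section{Introduction}

This paper deals with estimates on the spectrum of the Laplacian that involve no curvature. The only data will be the volume and the injectivity radius, which we combine in the following invariant. Throughout, manifolds are connected, $n\geq 2$, and $\alpha_n$ is the volume of the unit sphere $\mathbb{S}^n$.

\begin{defn}
The \textbf{isoembolic ratio} of a closed Riemannian manifold $(M^n,g)$ is
$$v(g):=\frac{\vol(M,g)}{\alpha_n}\left(\frac{\pi}{\inj(g)}\right)^n.$$
\end{defn}

Berger \cite{Ber-Vol} proved that $v(g)\geq 1$, with equality only for round spheres. The version of this inequality for a single ball, conjectured by Berger (see \cite{Cro-Kat}), has recently been proved by Li \cite{Li}.

Let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of the Laplacian of $(M^n,g)$. Two curvature-free upper bounds for $\lambda_1$ are classical.

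The first one is due to Berger \cite{Ber-Val}:
\begin{equation}\label{berger}
\lambda_1\leq C(n)\,\frac{\vol(M,g)}{\inj(g)^{n+2}}.
\end{equation}
He assumed the existence of an isometric involution without fixed points, and B\'erard and Besson \cite{Ber-Bes} treated homogeneous and harmonic manifolds. With some constant, (\ref{berger}) holds in general, by the lower bound on the volume of balls in \cite[Proposition 14]{Cro-Iso}.

The second one is due to Croke \cite[Corollary 19]{Cro-Iso}. If $\conv(g)$ is the convexity radius, then
\begin{equation}\label{croke}
\lambda_1\leq C(n)\,\frac{\vol(M,g)^2}{\conv(g)^{2n+2}}.
\end{equation}

Under an upper bound on the sectional curvature, these estimates were refined by N. Katz \cite{Kat} and Kokarev \cite{Kok}. To our knowledge, the best constants in (\ref{berger}) and (\ref{croke}) have remained unknown, and so has the answer to the basic question: is the round sphere extremal for $\lambda_1$, as it is for the volume?\\

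Our main result is the following.

\begin{theo}[Sharp bound for $\lambda_1$]\label{main}
Let $(M^n,g)$ be a closed Riemannian manifold. Then
\begin{equation}\label{sharp}
\lambda_1\leq\left(\frac{\pi}{\inj(g)}\right)^2\big((n+1)\,v(g)-1\big).
\end{equation}
Equality holds if and only if $(M^n,g)$ is a round sphere.
\end{theo}

This settles the question for (\ref{croke}), even if $2\conv(g)$ is replaced by the injectivity radius, which is at least as large.

\begin{coro}[Best constant in Croke's inequality]\label{best-croke}
For any closed Riemannian manifold $(M^n,g)$,
$$\lambda_1\leq n\left(\frac{\pi}{\inj(g)}\right)^{2n+2}\left(\frac{\vol(M,g)}{\alpha_n}\right)^2\leq n\left(\frac{\pi}{2\conv(g)}\right)^{2n+2}\left(\frac{\vol(M,g)}{\alpha_n}\right)^2.$$
Round spheres are the only manifolds for which $\lambda_1$ equals either bound.
\end{coro}

We turn to (\ref{berger}). Let $\beta_n$ be the least number such that
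$$\lambda_1\leq\beta_n\left(\frac{\pi}{\inj(g)}\right)^2v(g)$$
for all closed $n$-manifolds. The round sphere shows that $\beta_n\geq n$.

\begin{theo}[Berger's constant]\label{best-berger}

1) For every $n\geq 2$, we have $n\leq\beta_n<n+\frac{1}{3n}$.

2) $\beta_2=2$, and this value is attained only by round spheres.
\end{theo}

\begin{rk}
For $n\geq3$, we determine $\beta_n$ only up to a factor $1+1/(3n^2)$. We expect that $\beta_n=n$, but we do not prove it.
\end{rk}

In the second part of the paper, we consider the first Dirichlet eigenvalue $\lambda(B)$ of a ball $B=B(p,r)$ with $r\leq\inj(g)/2$. The classical proofs of (\ref{berger}) and (\ref{croke}) go through bounds for $\lambda(B)$. Let
$$v(B):=\frac{2\vol B}{\alpha_n}\left(\frac{\pi}{2r}\right)^n$$
be the ratio of $\vol B$ to the volume of the round hemisphere of intrinsic radius $r$. By \cite{Li}, $v(B)\geq1$. It is then natural to expect that
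\begin{equation}\label{local}
\lambda(B)\leq n\left(\frac{\pi}{2r}\right)^2v(B)^q
\end{equation}
with $q=1$ as in (\ref{berger}), or at least with $q=2$ as in (\ref{croke}). Both statements are false, in every dimension.

\begin{theo}[A single ball]\label{ball}

1) Let $(M^n,g)$ be complete and let $B=B(p,r)$ with $0<r\leq\inj(g)/2$. If $v(B)<2$, then
$$\lambda(B)\leq\left(\frac{\pi}{2r}\right)^2\left(\frac{(n+1)\,v(B)}{2-v(B)}-1\right).$$
In particular, if $q>2+\frac2n$, then (\ref{local}) holds as soon as $v(B)$ is close enough to $1$.

2) If $q<2+\frac2n$, there are complete metrics on $\mathbb{R}^n$ with infinite injectivity radius, and balls $B$ with $v(B)$ arbitrarily close to $1$, for which (\ref{local}) fails.
\end{theo}

Part 1) is a short consequence of an identity of Li. Part 2) shows that it is optimal to first order at the hemisphere. Therefore corollary \ref{best-croke} cannot be obtained from a bound valid for each ball. On the other hand, such bounds do control more eigenvalues.

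\begin{coro}\label{higher}
Let $(M^n,g)$ be a closed Riemannian manifold with $v(g)<2$. Then
$$\lambda_{n+1}\leq\left(\frac{\pi}{\inj(g)}\right)^2\left(\frac{(n+1)\,v(g)}{2-v(g)}-1\right).$$
\end{coro}

On the round sphere this is an equality, and the statement is false for $\lambda_{n+2}$.\\

\textbf{Organization}. Section 2 compares the mean volume of distance spheres with that of the round sphere. In section 3, we bound the variance of radial functions from below and prove theorem \ref{main}, corollary \ref{best-croke} and theorem \ref{best-berger}. Section 4 contains the proof of theorem \ref{ball}, and does not use sections 2 and 3. Corollary \ref{higher} is proved in section 5.

\section{Mean volume of the level sets of the distance}

In this section and in the next one, $(M^n,g)$ is closed and scaled so that $\inj(g)=\pi$. Thus $v:=v(g)=\vol(M,g)/\alpha_n$. We write $\langle\cdot\rangle$ for the mean over the unit tangent bundle $SM$ with respect to the Liouville measure. It is invariant under the geodesic flow $(\Phi_t)_t$.

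Given $u\in SM$, choose a parallel orthonormal frame of the normal bundle of the geodesic $\gamma_u$. Let $A_u(s,t)$ be the square matrix of size $n-1$ defined by the Jacobi equation
$$\partial_t^2A_u+R(t)A_u=0,\qquad A_u(s,s)=0,\qquad\partial_tA_u(s,s)=\Id.$$
Put $J_u(s,t):=\det A_u(s,t)$. This function is positive for $0<t-s<\pi$, and
\begin{equation}\label{shift}
J_u(s,t)=J_{\Phi_su}(0,t-s).
\end{equation}
For $0<t<\pi$, the mean over $p\in M$ of the volume of the distance sphere $S(p,t)$ is $\alpha_{n-1}z(t)$, where $z(t):=\langle J_u(0,t)\rangle$.

The comparison below is a form of the Berger--Kazdan inequality \cite{Ber-Kaz}, which was used for mean volumes of balls by Croke \cite{Cro-Cur}. It is only a tool for us, and we prove the form that we need. We start with a standard computation.

\begin{lemma}\label{mixed}
For $0<t-s<\pi$, we have $\partial_s\partial_t\ln J_u=\tr\big(A_u^{-1}(A_u^{-1})^T\big)$.
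\end{lemma}

\textbf{Proof}.
Fix $s$, write $A=A_u(s,\cdot)$ and $C=-\partial_sA_u(s,\cdot)$, and denote $\partial_t$ by a prime. Differentiating the initial conditions along the diagonal, we see that $C$ solves the Jacobi equation with $C(s)=\Id$ and $C'(s)=0$. Wronskians are constant, so
$$A^TA'=(A')^TA,\qquad (A')^TC-A^TC'=\Id.$$
Hence
$$(A^{-1}C)'=-A^{-1}(A^{-1})^T\big((A')^TC-A^TC'\big)=-A^{-1}(A^{-1})^T.$$
Since $\partial_s\ln J_u=-\tr(A^{-1}C)$, the lemma follows.

\hfill$\square$\\

\begin{prop}[Mean volume of spheres]\label{mean}
For $0<t<\pi$, we have $z(t)\geq\sin^{n-1}t$. If equality holds on $(0,\pi/2)$, then $(M^n,g)$ is the unit sphere.
\end{prop}

\textbf{Proof}.
Define $\ell(t):=\langle\ln J_u(0,t)\rangle/(n-1)$. By (\ref{shift}) and the invariance of the Liouville measure, $\langle\ln J_u(s,t)\rangle=(n-1)\ell(t-s)$. Apply lemma \ref{mixed}, then the arithmetic-geometric mean inequality, then Jensen's inequality:
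\begin{equation}\label{ode}
-\ell''(t)=\frac{\big\langle\tr\big(A_u^{-1}(A_u^{-1})^T\big)(0,t)\big\rangle}{n-1}\geq\big\langle J_u(0,t)^{-\frac{2}{n-1}}\big\rangle\geq e^{-2\ell(t)}.
\end{equation}

We now argue as in Ahlfors' proof of the Schwarz lemma. Let $0<a<b<\pi$ and $k=\pi/(b-a)$. The function $\ell_0(t):=\ln\big(\sin(k(t-a))/k\big)$ satisfies $-\ell_0''=e^{-2\ell_0}$ on $(a,b)$ and tends to $-\infty$ at both ends. So $\ell-\ell_0$ attains its minimum on $(a,b)$. At a minimum point,
$$e^{-2\ell}\leq-\ell''\leq-\ell_0''=e^{-2\ell_0}.$$
Therefore $\ell\geq\ell_0$ on $(a,b)$. Letting $a\to0$ and $b\to\pi$ gives $\ell(t)\geq\ln\sin t$. By Jensen's inequality again,
$$z(t)\geq e^{(n-1)\ell(t)}\geq\sin^{n-1}t.$$

Assume that $z=\sin^{n-1}$ on $(0,\pi/2)$. Then $\ell=\ln\sin$ on this interval, so both inequalities in (\ref{ode}) are equalities. This forces $A_u^TA_u(0,t)=\sin^2t\,\Id$ for all $u$ and all $t<\pi/2$. From the expansion $A_u(0,t)=t\Id-t^3R(0)/6+O(t^4)$, we get $R(0)=\Id$. Thus $g$ has constant curvature $1$. A nontrivial quotient of $\mathbb{S}^n$ has injectivity radius at most $\pi/2$, so $(M^n,g)$ is the unit sphere.

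\hfill$\square$\\

It is convenient to restate this in terms of measures. For $p\in M$, define
$$x_p:=\frac\pi2-\min\{d(p,\cdot),\pi\}:M\longrightarrow[-\pi/2,\pi/2].$$
On the unit sphere, $x_p$ is the latitude with respect to the pole $p$. Define two measures on $[-\pi/2,\pi/2]$ by
$$\int F\,d\mu:=\frac{1}{\alpha_n\vol(M,g)}\int_M\int_MF(x_p(y))\,dy\,dp,\qquad d\sigma:=\frac{\alpha_{n-1}}{\alpha_n}\cos^{n-1}x\,dx.$$
Then $\mu$ has total mass $v$, and $\sigma$ is an even probability measure with $\int\sin^2x\,d\sigma=1/(n+1)$. On $(-\pi/2,\pi/2)$, the measure $\mu$ has the continuous density $\alpha_{n-1}z(\pi/2-x)/\alpha_n$. Proposition \ref{mean} now reads as follows.

\begin{coro}\label{dom}
We have $\mu\geq\sigma$, and in particular $v\geq1$. If $\mu=\sigma$ on $(0,\pi/2)$, then $(M^n,g)$ is the unit sphere.
\end{coro}

\section{Proof of the main theorem \ref{main}}

\subsection{The variance of a radial function}

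We want to use $\varphi(x_p)$ as a test function. The difficulty is that its mean value has to be subtracted. This mean depends on $p$, whereas corollary \ref{dom} only gives information after averaging over $p$. We avoid the mean by comparing the values at the two ends of a segment of length $\pi$. Such pairs of points also appear in Berger's proof of $v\geq1$.

\begin{lemma}\label{variance}
Let $\varphi:[-\pi/2,\pi/2]\to\mathbb{R}$ be continuous and nondecreasing, and let $w(x):=\varphi(x)-\varphi(-x)$. Let $p\in M$ and $f:=\varphi(x_p)$. Then, for every $c\in\mathbb{R}$,
$$\int_M(f-c)^2\geq\frac12\int_{B(p,\pi/2)}w(x_p)^2.$$
Moreover, $\vol B(p,\pi/2)\leq\vol(M,g)/2$.
\end{lemma}

\textbf{Proof}.
For $u\in SM$, set $X(u):=x_p(\gamma_u(0))$ and $Y(u):=x_p(\gamma_u(\pi))$. By the invariance of the Liouville measure, both $X$ and $Y$ have the law of $x_p$ under the normalized volume of $M$.

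Since $\inj(g)=\pi$, the points $\gamma_u(0)$ and $\gamma_u(\pi)$ are at distance $\pi$. The triangle inequality gives
$$X+Y\leq0.$$
In particular, the sets $\{X>0\}$ and $\{Y>0\}$ are disjoint. They have the same measure, which proves the last assertion.

If $X>0$, then $Y\leq-X$, so $\varphi(X)-\varphi(Y)\geq w(X)\geq0$. The same holds with $X$ and $Y$ exchanged. Hence
\begin{eqnarray*}
w(X)^2\mathbf{1}_{\{X>0\}}+w(Y)^2\mathbf{1}_{\{Y>0\}}&\leq&(\varphi(X)-\varphi(Y))^2\\
&\leq&2(\varphi(X)-c)^2+2(\varphi(Y)-c)^2.
\end{eqnarray*}
It remains to integrate over $SM$.

\hfill$\square$\\

\begin{prop}\label{test}
Let $\varphi$ be a nondecreasing $C^1$ function on $[-\pi/2,\pi/2]$, and let $w(x):=\varphi(x)-\varphi(-x)$. Then
$$\frac{\lambda_1}{2}\int_{\{x>0\}}w^2\,d\mu\leq\int(\varphi')^2\,d\mu.$$
\end{prop}

\textbf{Proof}.
The function $x_p$ is $1$-Lipschitz. Apply the Poincar\'e inequality to $f=\varphi(x_p)$, and lemma \ref{variance} with $c$ equal to the mean of $f$:
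$$\frac{\lambda_1}{2}\int_{B(p,\pi/2)}w(x_p)^2\leq\int_M|\nabla f|^2\leq\int_M\varphi'(x_p)^2.$$
Both ends are now linear in the law of $x_p$, and we can average over $p$.

\hfill$\square$\\

\subsection{The sharp inequality}

\textbf{Proof of theorem \ref{main}}.
Inequality (\ref{sharp}) is invariant under scalings, so we keep $\inj(g)=\pi$. Take $\varphi(x)=\sin x$ in proposition \ref{test}:
$$2\lambda_1\int_{\{x>0\}}\sin^2x\,d\mu\leq v-\int\sin^2x\,d\mu.$$
By corollary \ref{dom},
\begin{equation}\label{moment}
2\int_{\{x>0\}}\sin^2x\,d\mu\geq\frac{1}{n+1}\qquad\mbox{and}\qquad\int\sin^2x\,d\mu\geq\frac{1}{n+1}.
\end{equation}
Therefore $\lambda_1\leq(n+1)v-1$.

If equality holds, the first inequality in (\ref{moment}) is an equality. Then $\mu=\sigma$ on $(0,\pi/2)$, and $(M^n,g)$ is the unit sphere by corollary \ref{dom}. Conversely, the unit sphere has $\lambda_1=n$ and $v=1$.

\hfill$\square$\\

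\textbf{Proof of corollary \ref{best-croke}}.
Since $v\geq1$,
$$nv^2-\big((n+1)v-1\big)=(nv-1)(v-1)\geq0.$$
So the first inequality follows from (\ref{sharp}). The second one is the well-known estimate $2\conv(g)\leq\inj(g)$: see \cite{Dib}. If $\lambda_1$ equals either bound, then equality holds in (\ref{sharp}). Finally, on the unit sphere $2\conv(g)=\inj(g)=\pi$, and the three quantities are equal to $n$.

\hfill$\square$\\

\subsection{Berger's constant}

\textbf{Proof of theorem \ref{best-berger}}.

\textit{Proof of 1):}
Let $m_n:=\int x^2\,d\sigma$. Proposition \ref{test} with $\varphi(x)=x$ and corollary \ref{dom} give $\lambda_1m_n\leq v$. Thus $\beta_n\leq1/m_n$, and it suffices to show that
$$m_n>b_n:=\frac{3n}{3n^2+1}.$$
Put $N=n+1$. Multiply the identity $(\cos^{N}x)''=nN\cos^{n-1}x-N^2\cos^Nx$ by $x^2$ and integrate twice by parts over $[-\pi/2,\pi/2]$. Since $N\int\cos^N=n\int\cos^{n-1}$, we find
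$$m_n-m_{n+2}=\frac{2}{N^2}.$$
On the other hand,
$$b_n-b_{n+2}=\frac{2(9N^2-12)}{9N^4-12N^2+16}<\frac{2}{N^2}.$$
Both sequences tend to $0$. Summing over $n,n+2,n+4,\dots$ gives $m_n>b_n$.\\

\textit{Proof of 2):}
If $M$ is diffeomorphic to $\mathbb{S}^2$, Hersch's inequality \cite{Her} states that $\lambda_1\vol(M,g)\leq8\pi$, with equality only for round metrics. Hence $\lambda_1\leq2/v\leq2v$, and $\lambda_1=2v$ only for the unit sphere.

Otherwise, $M$ is not simply connected. The length $L$ of a shortest noncontractible loop is at least $2\inj(g)=2\pi$. By the inequality of Pu and Gromov (see \cite[section 2]{Cro-Kat}), $L^2\leq\frac\pi2\vol(M,g)$. So $v\geq2$.

Assume by contradiction that $\lambda_1\geq2v$. Take $\varphi(x)=x$ for $x\leq0$ and $\varphi(x)=x+\frac23\sin^3x$ for $x\geq0$. For $x\geq0$, we have
$$w=2x+\tfrac23\sin^3x,\qquad h:=\varphi'=1+2\sin^2x\cos x.$$
Proposition \ref{test} yields
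$$\int_{\{x>0\}}(vw^2+1-h^2)\,d\mu\leq v.$$
The integrand is nonnegative, because $h^2-1\leq5\sin^2x\leq vw^2$. So we may replace $\mu$ by $d\sigma=\frac12\cos x\,dx$, and we get
$$v\left(\int_0^{\pi/2}w^2\cos x\,dx-2\right)\leq\int_0^{\pi/2}h^2\cos x\,dx-1.$$
The two integrals are
$$\pi^2-8+\frac{5\pi}{24}+\frac{4}{63}>2.58\qquad\mbox{and}\qquad1+\frac\pi4+\frac{8}{35}<2.02.$$
Thus $0.58\,v<1.02$, which contradicts $v\geq2$.

\hfill$\square$\\

\section{The first eigenvalue of a single ball}

\subsection{An upper bound}

Let $(M^n,g)$ be complete with $\inj(g)\geq\pi$, and let $B=B(p,\pi/2)$. For $0\leq\tau\leq1$, put
$$V(\tau):=\frac{2}{\alpha_n}\vol B(p,\arcsin\tau),$$
and let $V_0$ be the same function for the unit sphere. Thus $V(1)=v(B)$ and $V_0(1)=1$. In this normalization, \cite[Proposition 2.5]{Li} is the following statement.

\begin{prop}[Li]\label{li}
There is a nonnegative measurable function $D$ on $(0,1)$ such that, for $0<\tau<1$,
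$$v(B)V_0(\tau)-V(\tau)=\int_\tau^1D(\tau/y)\,dV_0(y),\qquad\int_0^1\frac{D(s)}{s^{n+1}}\,ds\leq\frac{v(B)-1}{n}.$$
\end{prop}

\textbf{Proof of 1) of theorem \ref{ball}}.
By scaling, we assume $r=\pi/2$. Let
$$m:=\frac{2}{\alpha_n}\int_B\cos^2d(p,\cdot)=\int_0^12\tau V(\tau)\,d\tau.$$
On the unit sphere this quantity is $1/(n+1)$, and $\int_0^1y^2\,dV_0(y)=n/(n+1)$. Multiply the identity of proposition \ref{li} by $2\tau$ and integrate:
$$\frac{v(B)}{n+1}-m=\frac{n}{n+1}\int_0^12sD(s)\,ds\leq\frac{2(v(B)-1)}{n+1}.$$
Hence $m\geq(2-v(B))/(n+1)$. The Rayleigh quotient of $\cos d(p,\cdot)$ on $B$ is $v(B)/m-1$. So, when $v(B)<2$,
\begin{equation}\label{rayleigh}
\lambda(B)\leq\frac{\int_B|\nabla\cos d(p,\cdot)|^2}{\int_B\cos^2d(p,\cdot)}\leq\frac{(n+1)\,v(B)}{2-v(B)}-1.
\end{equation}
At $v(B)=1$, the right-hand side has value $n$ and derivative $2(n+1)$. This gives the assertion on (\ref{local}).

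\hfill$\square$\\

\subsection{A family of metrics without conjugate points}

Our examples are rotationally symmetric. We describe them by the radius as a function of the warping factor, as in the classical treatment of Zoll surfaces of revolution \cite[chapter 4]{Bes}. For a round hemisphere of curvature $a^{-2}$, this function is
$$r_a(s):=a\arcsin\big(\min\{s/a,1\}\big),\qquad s\geq0,$$
extended by a constant for $s\geq a$. We superpose these profiles. For a probability measure $\nu$ on $(0,+\infty)$, set
$$\rho_\nu(s):=\int r_a(s)\,d\nu(a).$$
We call $\nu$ \textbf{admissible} if $\int a\,d\nu(a)=+\infty$ and if $\nu$ has a smooth density which, for some $a_0>0$, vanishes on $(0,a_0]$ and is positive on $(a_0,+\infty)$.

\begin{lemma}\label{noconj}
If $\nu$ is admissible, then $\rho_\nu$ is a diffeomorphism of $[0,+\infty)$. If $\psi$ is its inverse, then $d\rho^2+\psi(\rho)^2g_{\mathbb{S}^{n-1}}$ is a smooth complete metric on $\mathbb{R}^n$ with infinite injectivity radius.
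\end{lemma}

\textbf{Proof}.
We have
$$\rho_\nu'(s)=\int_{\{a>s\}}\frac{a}{\sqrt{a^2-s^2}}\,d\nu(a)>0.$$
This is a smooth function of $s>0$: split the density with a cut-off function, and substitute $a=sy$ in the compactly supported part. For $s<a_0$, it is an analytic function of $s^2$, equal to $1$ at the origin. Moreover, $\rho_\nu(s)\to\frac\pi2\int a\,d\nu=+\infty$ as $s\to+\infty$. So the metric is smooth and complete. Since $\mathbb{R}^n$ is simply connected, it remains to show that there are no conjugate points.

Let $\gamma$ be a geodesic which misses the origin. It lies in a totally geodesic plane through the origin. Since $\psi'>0$, it has a unique point closest to the origin; let $c>0$ be the value of $\psi$ there. Measure the polar angle from this point. By Clairaut's relation, the absolute value of the angle at the two points of $\gamma$ where $\psi=s>c$ is
$$\theta(c,s)=\int_c^s\frac{c\,\rho_\nu'(y)}{y\sqrt{y^2-c^2}}\,dy=\int\theta_a(c,s)\,d\nu(a),$$
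where
$$\theta_a(c,s)=\left\{\begin{array}{ll}
0&\mbox{if $a\leq c$,}\\
\pi/2&\mbox{if $c<a\leq s$,}\\
\arccos\dfrac{c\sqrt{a^2-s^2}}{s\sqrt{a^2-c^2}}&\mbox{if $a>s$.}
\end{array}\right.$$
The function $\theta$ is smooth for $0<c<s$. Each $\theta_a$ is nonincreasing in $c$. For $a>s$, it is less than $\pi/2$ and has a negative derivative in $c$. As $\nu((s,+\infty))>0$, we obtain
$$\theta(c,s)<\frac\pi2\qquad\mbox{and}\qquad\partial_c\theta(c,s)<0.$$

Now vary $c$, keeping the closest point on a fixed half-line. This gives a Jacobi field tangent to the plane. Its component normal to $\gamma$ does not vanish at the closest point, because $\rho_\nu'(c)>0$. It does not vanish elsewhere, because $\partial_c\theta\neq0$ and $\gamma$ is transverse to the circles there.

Next, rotate this half-line towards one of the $n-2$ directions orthogonal to the plane. The resulting Jacobi field is a parallel unit field multiplied by $\psi\cos\theta>0$.

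So the Jacobi equation along $\gamma$ splits into $n-1$ scalar equations, each of which has a solution without zeros. By Sturm's theorem, $\gamma$ has no conjugate points.

Finally, suppose that a geodesic through the origin had conjugate points. Then its index form would take a negative value on some segment. The same would hold for nearby geodesics missing the origin, which we have just excluded.

\hfill$\square$\\

\subsection{The hemisphere is not extremal}

\textbf{Proof of 2) of theorem \ref{ball}}.
On a rotationally symmetric ball, the first eigenfunction is radial. So $\lambda(B)$ is the infimum of
\begin{equation}\label{oned}
\int_0^r(F')^2\psi^{n-1}d\rho\,\Big/\int_0^rF^2\psi^{n-1}d\rho
\end{equation}
over the functions $F$ with $F(r)=0$. We first study this quotient for a measure with two atoms, and we smooth the measure afterwards.\\

\textbf{Step 1}: a perturbation of the hemisphere.

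Fix $a\in(0,1)$. For small $\varepsilon>0$, let
$$\nu_\varepsilon:=(1-\varepsilon)\delta_b+\varepsilon\delta_a,\qquad b:=\frac{1-\varepsilon a}{1-\varepsilon}.$$
This measure has mean $1$, so $\rho_{\nu_\varepsilon}$ is a homeomorphism from $[0,b]$ onto $[0,\pi/2]$. Let $\psi_\varepsilon$ be its inverse. Let $\lambda_\varepsilon$ be the infimum of (\ref{oned}) for $\psi=\psi_\varepsilon$ and $r=\pi/2$, and put
$$I_k:=\int_0^{\pi/2}\sin^k\rho\,d\rho,\qquad v_\varepsilon:=\frac{1}{I_{n-1}}\int_0^{\pi/2}\psi_\varepsilon^{n-1}d\rho.$$

Write $\psi_\varepsilon(\rho)=b\sin\vartheta$ with $\vartheta\in[0,\pi/2]$. Then
$$\rho=\vartheta+\varepsilon\big(r_a(b\sin\vartheta)-a\vartheta\big).$$
The function $r_a(s)/s$ is bounded and uniformly continuous. Hence, uniformly on $(0,\pi/2]$,
$$\frac{\psi_\varepsilon(\rho)}{\sin\rho}=1+\varepsilon\chi(\rho)+o(\varepsilon),\qquad\chi(\rho):=1-a-\big(r_a(\sin\rho)-a\rho\big)\cot\rho,$$
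and $\chi$ is bounded.

For $\varepsilon=0$, the lowest eigenvalue of (\ref{oned}) is $n$. It is simple and isolated, with eigenfunction $\cos\rho$. The $o(\varepsilon)$ term changes all the quotients (\ref{oned}) by a factor $1+o(\varepsilon)$. So first order perturbation theory gives $\lambda_\varepsilon=n+\varepsilon\dot\lambda+o(\varepsilon)$ and $v_\varepsilon=1+\varepsilon\dot v+o(\varepsilon)$, with
\begin{eqnarray*}
\dot\lambda&=&\frac{(n-1)(n+1)}{I_{n-1}}\int_0^{\pi/2}\big((n+1)\sin^2\rho-n\big)\,\chi\,\sin^{n-1}\rho\,d\rho,\\
\dot v&=&\frac{n-1}{I_{n-1}}\int_0^{\pi/2}\chi\,\sin^{n-1}\rho\,d\rho.
\end{eqnarray*}

\textbf{Step 2}: computation of the derivatives.

For $k\geq1$, an integration by parts gives
$$\int_0^1s^{k-1}r_a(s)\,ds=\frac1k\left(\frac{a\pi}{2}-a^{k+1}I_k\right).$$
The same formula holds for $a=1$, and $\rho=r_1(\sin\rho)$. Therefore
$$\int_0^{\pi/2}\chi\sin^k\rho\,d\rho=\frac{I_k}{k}P_{k+1}(a),\qquad P_j(a):=a^j-ja+j-1.$$
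Using $I_{n+1}=nI_{n-1}/(n+1)$, we find
$$\dot v=P_n(a)>0,\qquad\dot\lambda=n(n-1)P_{n+2}(a)-n(n+1)P_n(a).$$
As $a\to1$, we have $P_j(a)\sim\frac12j(j-1)(1-a)^2$. Hence
$$\lim_{a\to1}\frac{\dot\lambda}{n\dot v}=\frac{(n+2)(n+1)}{n}-(n+1)=2+\frac2n.$$
Given $q<2+2/n$, we can thus fix $a$ such that $\dot\lambda>nq\dot v$. For all small $\varepsilon>0$,
\begin{equation}\label{strict}
\lambda_\varepsilon>n\,v_\varepsilon^{\,q}.
\end{equation}

\textbf{Step 3}: smoothing.

Fix such an $\varepsilon$. Decreasing $r$ increases the infimum of (\ref{oned}) and changes the volume continuously. So, by (\ref{strict}), inequality (\ref{local}) fails for $\psi_\varepsilon$ at every radius $r<\pi/2$ close enough to $\pi/2$. Fix such an $r$.

Choose admissible measures $\nu^j$, supported in $[a/2,+\infty)$, which converge weakly to $\nu_\varepsilon$. For instance, smooth the two atoms and add a small multiple of a fixed admissible measure. Let $\psi^j$ be the inverse of $\rho_{\nu^j}$.

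We have $r_{a'}(s)/s=G(s/a')$ for a bounded and uniformly continuous function $G$. Hence $\rho_{\nu^j}(s)/s$ converges to $\rho_{\nu_\varepsilon}(s)/s$ uniformly on $(0,b]$. Since $r<\pi/2$, it follows that $\psi^j/\psi_\varepsilon\to1$ uniformly on $(0,r]$. So the volume and the first eigenvalue of the ball of radius $r$ converge to those of $\psi_\varepsilon$, and (\ref{local}) fails for $j$ large.

By lemma \ref{noconj}, these metrics are complete and have infinite injectivity radius. Finally, $v(B)$ is as close to $1$ as we wish if $\varepsilon$ and $\pi/2-r$ are small and $j$ is large.

\hfill$\square$\\

\section{Higher eigenvalues}

We use the following extension of the Borsuk--Ulam theorem, from \cite{Hop}.

\begin{theo}[Hopf]\label{hopf}
Let $(M^n,g)$ be a closed Riemannian manifold, let $F:M\to\mathbb{R}^n$ be continuous, and let $\delta>0$. Then $F$ takes the same value at the two ends of some geodesic segment of length $\delta$.
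\end{theo}

\textbf{Proof of corollary \ref{higher}}.
Scale $g$ so that $\inj(g)=\pi$. For $p\in M$, let $f_p$ be the multiple of $\max\{\sin x_p,0\}$ whose integral is $1$. On $B(p,\pi/2)$, it is proportional to $\cos d(p,\cdot)$, and it vanishes elsewhere.

By lemma \ref{variance}, $v(B(p,\pi/2))\leq v(g)<2$. The right-hand side of (\ref{rayleigh}) is increasing in $v(B)$. So the Rayleigh quotient of every $f_p$ is at most
$$\Lambda:=\frac{(n+1)\,v(g)}{2-v(g)}-1.$$

Let $u_1,\dots,u_n$ be orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_n$. Apply theorem \ref{hopf} with $\delta=\pi$ to the continuous map
$$F(p):=\left(\int_Mf_pu_1,\dots,\int_Mf_pu_n\right).$$
We obtain two points $p$ and $p'$ at distance $\pi$ such that $f_p-f_{p'}$ is orthogonal to $1,u_1,\dots,u_n$. The balls $B(p,\pi/2)$ and $B(p',\pi/2)$ are disjoint. Hence $f_p-f_{p'}$ is nonzero and its Rayleigh quotient is at most $\Lambda$. Therefore $\lambda_{n+1}\leq\Lambda$.

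\hfill$\square$\\

\begin{rk}
Two questions remain. Does (\ref{sharp}) hold with $\lambda_{n+1}$ in place of $\lambda_1$? Does (\ref{local}) hold with $q=2+2/n$ for all balls with $r\leq\inj(g)/2$, whatever their volume?
\end{rk}

\end{document}
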